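\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{la}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\K}{\mathcal K}
\newcommand{\G}{\mathcal G}
\newcommand{\U}{\mathcal U}
\newcommand{\VV}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\BB}{\mathcal B}
\newcommand{\RR}{\mathcal R}
\newcommand{\DD}{\mathcal D}
\newcommand{\Z}{\mathcal Z}
\newcommand{\Pset}{\mathcal P}
\newcommand{\V}{\mathbf V}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\cc}{\mathfrak c}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\nwd}{\mathrm{nwd}}
\newcommand{\sq}[1]{\langle #1\rangle}
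\newcommand{\sm}{\text{-}\!\sum}
\DeclareMathOperator{\dom}{dom}

\title{Generic non-P-points can be made Tukey top}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\G$ be the ultrafilter added by a countably closed quotient
$\Pset(\omega)/\I$, where $\I$ is an analytic ideal. We prove that,
unless $\G$ is a P-point, a further forcing that adds no reals gives
$\G$ the largest Tukey type. Hence $\G$ is basically generated exactly
when it is a P-point. When $\I$ is an iterated Fubini sum of $F_\sigma$
ideals, a different forcing, again adding no reals, turns $\G$ into an
iterated sum of P-points. Tukey maximality of an ultrafilter is
therefore not absolute between models with the same reals. We also
exhibit a Borel quotient whose generic ultrafilter is Tukey top without
further forcing. Finally, under the continuum hypothesis there is a
Tukey top weak P-point that has, up to isomorphism, a single
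non-principal strict Rudin-Keisler predecessor and satisfies the
strongest square-bracket partition relations available to a non-P-point.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Ideals in this paper live on countably infinite sets, are proper, and
contain all finite sets. For an ideal $\I$ on $S$, the members of
$\I^+=\Pset(S)-\I$ are called \emph{positive}, and $A\subseteq_\I B$
means $A-B\in\I$. Forcing with $\Pset(S)/\I$ amounts to forcing with
$\bP_\I=(\I^+,\subseteq_\I)$. We call $\I$ \emph{countably closed} if
every decreasing $\omega$-sequence in $\bP_\I$ has a lower bound. In
that case no reals are added, and a filter $\G\subseteq\bP_\I$ generic
over the ground model $\V$ is an ultrafilter on $S$ in $\V[\G]$. Our
subject is the cofinal type of $(\G,\supseteq)$.

For directed sets $D$ and $E$, the Tukey relation $D\le_T E$ means that
some map from $E$ to $D$ takes cofinal sets to cofinal sets.

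\begin{df}
A sequence $\sq{p_\xi:\xi<\kappa}$ of members of an ultrafilter $\U$ is
\emph{strongly unbounded} if $\bigcap_{\xi\in B}p_\xi\notin\U$ for every
infinite $B\subseteq\kappa$. Such a sequence exists if and only if
$[\kappa]^{<\omega}\le_T\U$. An ultrafilter on a countable set is
\emph{Tukey top} if it has one of length $\cc$.
\end{df}

A Tukey top ultrafilter lies above all $2^\cc$ ultrafilters on $\omega$.
Isbell \cite{isbell} constructed one in ZFC, and Cancino-Manr\'iquez and
Zapletal \cite{cz} proved it consistent that there are no other
non-principal ultrafilters on $\omega$. The standard sufficient
condition for lying below the top comes from Dobrinen and Todorcevic
\cite{dt}.

\begin{df}
A non-principal ultrafilter $\U$ on $S$ is a \emph{P-point} if every
$f:S\to\omega$ is constant or finite-to-one on some member of $\U$. It
is \emph{basically generated} by a base $\BB\subseteq\U$ if every
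sequence in $\BB$ that converges in $2^S$ to a member of $\BB$ has an
infinite subsequence whose intersection belongs to $\U$. If $\BB$ is in
addition closed under finite intersections, we call it a \emph{good
base}.
\end{df}

\begin{df}
For $p\subseteq\bigcup_n\{n\}\times S_n$, write $p(n)=\{s:\sq{n,s}\in
p\}$. Given ultrafilters $\U$ on $\omega$ and $\VV_n$ on $S_n$, and
ideals $\K$ on $\omega$ and $\J_n$ on $S_n$, the \emph{Fubini sums} are
\begin{align*}
\U\sm_n\VV_n&=\{p:\{n:p(n)\in\VV_n\}\in\U\},\\
\K\sm_n\J_n&=\{p:\{n:p(n)\notin\J_n\}\in\K\}.
\end{align*}
We write $\K\otimes\J$ when all $\J_n$ equal $\J$, and $\Fin$ for the
ideal of finite sets. The \emph{iterated sums of $F_\sigma$ ideals} form
the least class that contains the $F_\sigma$ ideals and is closed under
sums indexed by an $F_\sigma$ ideal. \emph{Iterated sums of P-points}
are defined in the same way.
\end{df}

Blass, Dobrinen, and Raghavan \cite{bdr} analyzed the generic
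ultrafilter for $\Fin\otimes\Fin$. They proved that it is not above
$[\omega_1]^{<\omega}$ and has only $\cc$ ultrafilters Tukey below it,
although it is not basically generated. They then asked about the
Rudin-Keisler and Tukey types produced by other analytic quotients.
Dobrinen \cite{dob} determined the Tukey types below the generic
ultrafilters for the finite powers of $\Fin$, and Benhamou and Dobrinen
\cite{bd} compared generic ultrafilters with their Fubini squares.
Earlier, Hru\v s\'ak and Verner \cite{hv} had characterized the
definable quotients that add P-points.

Our main theorem applies to every countably closed analytic quotient.

\begin{thm}\label{main}
Let $\I$ be a countably closed analytic ideal and let $\G$ be
$\bP_\I$-generic over $\V$. If $\G$ is not a P-point, then $\V[\G]$ has
a forcing extension with the same reals in which $\G$ is Tukey top.
\end{thm}

Since no reals are added, it is $\G$ itself, and not an extension of it,
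that is an ultrafilter in the larger model. The theorem settles which of
these generic ultrafilters are basically generated.

\begin{cor}\label{equiv}
Let $\I$ be a countably closed analytic ideal and let $\G$ be
$\bP_\I$-generic over $\V$. In $\V[\G]$ the following are equivalent.
\begin{enumerate}
\item $\I\cap\Pset(X)$ is $F_\sigma$ for some $X\in\G$.
\item $\G$ is a P-point.
\item $\G$ is basically generated.
\item No forcing that adds no reals makes $\G$ Tukey top.
\end{enumerate}
\end{cor}

The equivalence of (1) and (2) is the result of \cite{hv} just
mentioned. For many ideals the same ultrafilter can also be moved in the
opposite direction.

\begin{thm}\label{sums}
Let $\I$ be an iterated sum of $F_\sigma$ ideals and let $\G$ be
$\bP_\I$-generic over $\V$. Then $\V[\G]$ has a forcing extension with
the same reals in which $\G$ is an iterated sum of P-points. In $\V[\G]$
itself, $[\omega_1]^{<\omega}\not\le_T\G$, and at most $\cc$
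ultrafilters on $\omega$ are Tukey below $\G$.
\end{thm}

Thus the ultrafilter of \cite{bdr} is a sum of selective ultrafilters in
one extension with the same reals and is Tukey top in another. This
explains its Tukey properties. The first extension shows that it is not
above $[\omega_1]^{<\omega}$ and has few predecessors, and the second
shows that it is not basically generated.

The method also bears on the relation between partition properties and
Tukey types. An ultrafilter $\W$ on $S$ is \emph{$(n,h)$-weakly Ramsey}
if every finite coloring of $[S]^n$ takes at most $h$ values on $[A]^n$
for some $A\in\W$. In \cite{bdr} numbers $T(n)$, beginning with $T(2)=4$
and $T(3)=26$, are computed with two properties. By an argument of
Galvin, every non-principal $(n,T(n)-1)$-weakly Ramsey ultrafilter is a
P-point. On the other hand, the generic ultrafilter for
$\Fin\otimes\Fin$ is $(n,T(n))$-weakly Ramsey. The ultrafilters with
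such partition properties surveyed in \cite{dense} lie low in the Tukey
order. We show that the partition properties are not responsible for
this. Recall that a non-principal ultrafilter is a \emph{Q-point} if
every finite-to-one function is one-to-one on one of its members,
\emph{selective} if it is both a P-point and a Q-point, and a \emph{weak
P-point} if it is not in the closure of any countable set of other
non-principal ultrafilters.

\begin{thm}\label{ramsey}
Assume the continuum hypothesis. There is a Tukey top ultrafilter $\W$
on $\omega^2$ such that
\begin{enumerate}
\item $\W$ is $(n,T(n))$-weakly Ramsey for every $n\ge2$,
\item $\W$ is a Q-point and a weak P-point, and
\item the non-principal ultrafilters strictly below $\W$ in the
Rudin-Keisler order are the copies of one selective ultrafilter.
\end{enumerate}
\end{thm}

Hence $T(n)$ is the least $h$ for which an $(n,h)$-weakly Ramsey
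ultrafilter can consistently be Tukey top. Tukey top Q-points were
constructed from the continuum hypothesis by Benhamou and Wu \cite{bw}.

Section~\ref{sec:lift} sets up the general tools. Theorem~\ref{main} and
Corollary~\ref{equiv} are proved in Section~\ref{sec:top}. The sequences
used there refine those of Raghavan in \cite[Section~6]{bdr}, which were
in turn inspired by Szyma\'nski and Zhou \cite{sz}. We add a numerical
bound on intersections, like the one in Kunen's OK-points \cite{kunen},
and use the sequences as forcing conditions. Section~\ref{sec:basic}
proves Theorem~\ref{sums}; the idea of comparing $\G$ with a generic
Fubini sum comes from Raghavan's argument in \cite[Section~5]{bdr}. The
same section treats $\Fin\otimes\nwd$, where $\nwd$ is the nowhere dense
ideal. In Section~\ref{sec:already} we give a Borel quotient whose
generic ultrafilter is already Tukey top, and a ground model criterion
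for $[\omega_1]^{<\omega}\le_T\G$. Theorem~\ref{ramsey} is proved in
Section~\ref{sec:partition}.

These results fall short of a full classification of the Tukey types of
generic ultrafilters. They do not cover quotients that add no reals but
are not countably closed below any condition, and they leave the
following open.

\begin{prob}
Let $\I$ be a countably closed Borel ideal whose generic ultrafilter
$\G$ is not Tukey top in $\V[\G]$. Must $\G$ be basically generated in
some extension with the same reals?
\end{prob}

\section{Extensions with the Same Reals}\label{sec:lift}

\subsection{Liftings}

We obtain extensions of $\V[\G]$ from countably closed forcings that add
$\G$ together with some extra structure.

\begin{df}
Let $\I$ be an ideal on $S$ and let $X\in\I^+$. A \emph{lifting of
$\bP_\I$ below $X$} is a countably closed preorder $\bQ$ with a map
$e:\bQ\to\I^+$ such that
\begin{enumerate}
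\item[(L1)] if $q'\le q$, then $e(q')\subseteq_\I e(q)$;
\item[(L2)] if $A\subseteq_\I e(q)$ is positive, then
$e(q')\subseteq_\I A$ for some $q'\le q$;
\item[(L3)] if $A\subseteq X$ is positive, then $e(q)\subseteq_\I A$ for
some $q\in\bQ$.
\end{enumerate}
We omit ``below $X$'' when $X=S$. For a filter $H\subseteq\bQ$, put
\[
\G_H=\{A\subseteq S:e(q)\subseteq_\I A\text{ for some }q\in H\}.
\]
\end{df}

The next lemma is the usual fact about projections of forcing notions.

\begin{la}\label{lift}
Let $(\bQ,e)$ be a lifting of $\bP_\I$ below $X$. If $H\subseteq\bQ$ is
generic over $\V$, then so is $\G_H\subseteq\bP_\I$. Conversely, if
$\G\subseteq\bP_\I$ is generic over $\V$ and $X\in\G$, then some forcing
extension of $\V[\G]$ has the form $\V[H]$, with $H\subseteq\bQ$ generic
over $\V$ and $\G_H=\G$. This extension has the same reals as $\V$.
\end{la}

\begin{proof}
By (L1), $\G_H$ is a filter, and by (L2) it meets every dense subset of
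$\bP_\I$ in $\V$.

Given $\G$, let $\bQ/\G=\{q:e(q)\in\G\}$. This set is nonempty by (L3).
If $D\in\V$ is dense in $\bQ$ and $q\in\bQ/\G$, then
$\{e(q'):q'\le q,\ q'\in D\}$ is dense below $e(q)$ by (L1) and (L2), so
it meets $\G$. Thus $D\cap(\bQ/\G)$ is dense in $\bQ/\G$. A filter
$H\subseteq\bQ/\G$ generic over $\V[\G]$ is therefore $\bQ$-generic over
$\V$. We have $\G_H\subseteq\G$, and equality holds because both filters
are generic. Hence $\V[\G][H]=\V[H]$, which has no new reals since $\bQ$
is countably closed.
\end{proof}

\subsection{Absoluteness}

Say that an ultrafilter $\U$ on $S$ has \emph{finitary reductions} if,
for every non-principal ultrafilter $\VV\le_T\U$ on $\omega$, there are
$P\subseteq[S]^{<\omega}$ and $g:P\to\omega$ such that the sets
$g[P\cap[A]^{<\omega}]$, for $A\in\U$, form a base of $\VV$. Since $\VV$
is then determined by $g$, at most $\cc$ ultrafilters on $\omega$ are
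Tukey below $\U$. We use the following published results about
non-principal ultrafilters on countable sets.

\begin{fact}\label{known}\leavevmode
\begin{enumerate}
\item \cite{dt} A P-point is a good base for itself. If $\U$ and all
$\VV_n$ have good bases, then so does $\U\sm_n\VV_n$.
\item \cite{dt} If $\U$ is basically generated, then
$[\omega_1]^{<\omega}\not\le_T\U$.
\item \cite{dt} $\VV\le_T\U$ if and only if there is a monotone map from
$\U$ onto a base of $\VV$.
\item \cite[Theorem~17]{rt} An ultrafilter with a good base has finitary
reductions.
\end{enumerate}
\end{fact}

\begin{la}\label{abs}
Let $M\subseteq N$ be transitive models of ZFC with the same reals, and
let $\U\in M$ be a non-principal ultrafilter on a countable set.
\begin{enumerate}
\item If $\U$ is basically generated by $\BB$ in $M$, then it is so in
$N$.
\item A strongly unbounded $\omega_1$-sequence in $\U$ that belongs to
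$M$ remains strongly unbounded in $N$.
\item If $\U$ has a good base in $N$, then in $M$ it has finitary
reductions and $[\omega_1]^{<\omega}\not\le_T\U$.
\end{enumerate}
\end{la}

\begin{proof}
The two models have the same $\omega$-sequences of reals, the same
$\omega_1$, and the same countable subsets of $\omega_1$. This gives (1)
and (2). The last assertion of (3) follows from (2) and
Fact~\ref{known}(2). If $\VV\le_T\U$ in $M$, then the monotone map of
Fact~\ref{known}(3) shows that $\VV\le_T\U$ in $N$. There
Fact~\ref{known}(4) provides $P$ and $g$. These are coded by reals, so
they belong to $M$, where they have the same property.
\end{proof}

\section{Making the Generic Ultrafilter Tukey Top}\label{sec:top}

\subsection{The Forcing}\label{forcing}

In this subsection $\I$ is a countably closed analytic ideal, and $X$ is
a positive set partitioned into sets $C_i$ for $i\in\omega$, called
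\emph{columns}. A subset of $X$ is \emph{thin} if it meets each column
in a finite set. We assume that
\begin{equation}\label{cols}
\text{every column and every thin set belongs to }\I.
\end{equation}
For $A,B\subseteq X$, write $A\perp B$ if $A\cap B$ is thin.

Let $p$ be positive. The ideal $\I\cap\Pset(p)$ has the Baire property.
By a theorem of Jalali-Naini and Talagrand \cite{tal}, $p$ can therefore
be partitioned into finite sets so that every union of infinitely many
of them is positive. Divide these finite sets into two infinite
families. Take the union of the first, and take unions along an
uncountable almost disjoint collection of infinite subfamilies of the
second. In this way we fix, for every positive $p$,
\begin{itemize}
\item a positive set $p^\circ\subseteq p$, and
\item an uncountable family $\RR(p)$ of positive subsets of $p-p^\circ$,
any two of which have finite intersection.
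\end{itemize}
A condition will be a decreasing sequence of positive sets. After a term
$p$, the sequence continues inside $p^\circ$ modulo $\I$. The members of
$\RR(p)$ are held in reserve for building lower bounds at limit stages.

Given a sequence $\sq{p_\xi:\xi\le\alpha}$ of subsets of $X$, an ordinal
$\zeta\le\alpha$, and $i\in\omega$, let
\[
h_\zeta(i)=\sup\Bigl\{|F|:F\in[\zeta]^{<\omega}\text{ and }
C_i\cap p_\zeta\cap\bigcap_{\xi\in F}p_\xi\text{ is infinite}\Bigr\},
\]
with $\sup\emptyset=0$. This depends only on the terms with index at
most $\zeta$.

\begin{df}
Let $\bQ$ consist of all sequences $q=\sq{p_\xi:\xi\le\alpha}$ of
positive subsets of $X$, where $\alpha<\omega_1$, such that
\begin{enumerate}
\item[(a)] $p_\zeta\subseteq_\I p_\xi^\circ$ whenever
$\xi<\zeta\le\alpha$;
\item[(b)] whenever $\xi<\zeta\le\alpha$, we have $p_\zeta\perp R$ for
all but countably many $R\in\RR(p_\xi)$;
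\item[(c)] for each $\zeta\le\alpha$, we have $h_\zeta(i)\le i$ for all
$i$, and $i-h_\zeta(i)\to\infty$ as $i\to\infty$.
\end{enumerate}
Order $\bQ$ by end-extension, and put $e(q)=p_\alpha^\circ$.
\end{df}

\begin{la}\label{succ}
If $\sq{p_\xi:\xi\le\alpha}\in\bQ$ and $A\subseteq_\I p_\alpha^\circ$ is
positive, then $\sq{p_\xi:\xi\le\alpha+1}\in\bQ$ for some
$p_{\alpha+1}\subseteq A$.
\end{la}

\begin{proof}
By (c), $h_\alpha(i)=i$ for only finitely many $i$. Obtain
$p_{\alpha+1}$ from $A\cap p_\alpha^\circ$ by deleting these columns. It
is positive by \eqref{cols}.

Consider (a) and (b) for $\zeta=\alpha+1$. For $\xi<\alpha$ they are
inherited from $p_\alpha\supseteq p_{\alpha+1}$. For $\xi=\alpha$ they
hold because $p_{\alpha+1}\subseteq p_\alpha^\circ$, and $p_\alpha^\circ$
is disjoint from every member of $\RR(p_\alpha)$. If $F$ is counted in
the definition of $h_{\alpha+1}(i)$, then $F-\{\alpha\}$ is counted in
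that of $h_\alpha(i)$. So $h_{\alpha+1}(i)\le h_\alpha(i)+1$ for all
$i$, and $h_{\alpha+1}(i)=0$ on the deleted columns. This gives (c).
\end{proof}

\begin{la}\label{limit}
Let $\delta<\omega_1$ be a limit ordinal, and suppose
$\sq{p_\xi:\xi\le\alpha}\in\bQ$ for every $\alpha<\delta$. Then
$\sq{p_\xi:\xi\le\delta}\in\bQ$ for some $p_\delta$.
\end{la}

\begin{proof}
Fix $\zeta_0<\zeta_1<\cdots$ cofinal in $\delta$. Since $\delta$ is
countable and $\RR(p_{\zeta_n})$ is not, (b) allows us to choose
$R_n\in\RR(p_{\zeta_n})$ with
\begin{equation}\label{fresh}
R_n\perp p_\xi\qquad\text{whenever }\zeta_n<\xi<\delta.
\end{equation}
By (c), the set $E_n=\{i:h_{\zeta_n}(i)+n+1\le i\}$ is cofinite. Put
\[
R_n'=R_n\cap\bigcup_{i\in E_n}C_i\cap\bigcap_{k<n}p_{\zeta_k}^\circ
\qquad\text{and}\qquad Y_k=\bigcup_{n\ge k}R_n'.
\]
As $R_n\subseteq p_{\zeta_n}$, clause (a) and \eqref{cols} give
$R_n-R_n'\in\I$. So each $R_n'$ is positive, and the $Y_k$ form a
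decreasing sequence of positive sets. Because $\I$ is countably closed,
there is a positive $p_\delta\subseteq Y_0$ with
$p_\delta\subseteq_\I Y_k$ for all $k$. Since $i\in E_n$ implies $n<i$,
we have
\begin{equation}\label{finite}
C_i\cap p_\delta\subseteq\bigcup\{R_n:n<i\text{ and }i\in E_n\}.
\end{equation}
We check the three clauses for $\zeta=\delta$.

For (a), let $\xi<\delta$ and choose $k$ with $\xi<\zeta_k$. Then
\[
p_\delta\subseteq_\I Y_{k+1}\subseteq p_{\zeta_k}^\circ\subseteq
p_{\zeta_k}\subseteq_\I p_\xi^\circ.
\]

For (b), fix $\xi<\delta$. For each $n$, we claim that $R_n\perp R$ for
all but countably many $R\in\RR(p_\xi)$. If $\xi<\zeta_n$, this follows
from (b) for $\zeta_n$, since $R_n\subseteq p_{\zeta_n}$. If
$\xi=\zeta_n$, it holds for every $R\ne R_n$. If $\xi>\zeta_n$, it holds
for every $R$ by \eqref{fresh}, since $R\subseteq p_\xi$. So all but
countably many $R\in\RR(p_\xi)$ satisfy $R_n\perp R$ for all $n$. The
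union in \eqref{finite} is finite, so $p_\delta\perp R$ for each such
$R$.

For (c), suppose that $F\subseteq\delta$ is finite and
$C_i\cap p_\delta\cap\bigcap_{\xi\in F}p_\xi$ is infinite. By
\eqref{finite} there is $n$ such that $i\in E_n$ and
$C_i\cap R_n\cap\bigcap_{\xi\in F}p_\xi$ is infinite. By \eqref{fresh},
no element of $F$ exceeds $\zeta_n$. Since $R_n\subseteq p_{\zeta_n}$,
the set $F-\{\zeta_n\}$ is counted in the definition of
$h_{\zeta_n}(i)$. Therefore
\begin{equation}\label{bound}
|F|\le h_{\zeta_n}(i)+1\le i-n.
\end{equation}
In particular $h_\delta(i)\le i$. Now fix $N$, and let $i\ge N$ be so
large that $h_{\zeta_n}(i)+1\le i-N$ for all $n<N$. Then \eqref{bound}
gives $|F|\le i-N$, by its first inequality if $n<N$ and by its second
if $n\ge N$. Hence $i-h_\delta(i)\ge N$ for all sufficiently large $i$.
\end{proof}

\begin{la}\label{islift}
$(\bQ,e)$ is a lifting of $\bP_\I$ below $X$, and every condition has
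extensions of arbitrarily large countable length.
\end{la}

\begin{proof}
A decreasing $\omega$-sequence of conditions either is eventually
constant or has a union to which Lemma~\ref{limit} applies. So $\bQ$ is
countably closed. Clause (a) gives (L1), and Lemma~\ref{succ} gives
(L2). For every positive $A\subseteq X$, the one-term sequence $\sq A$
is a condition, since $h_0$ is identically zero; this gives (L3). The
last assertion follows from the two lemmas by recursion.
\end{proof}

\begin{la}\label{unb}
If $\sq{p_\xi:\xi\le\alpha}\in\bQ$ for every $\alpha<\omega_1$, then
$\bigcap_{\xi\in B}p_\xi\in\I$ for every infinite $B\subseteq\omega_1$.
\end{la}

\begin{proof}
Given $i$, take $i+2$ elements of $B$. Let $\zeta$ be the largest and
$F$ the set of the others. Then $|F|=i+1>h_\zeta(i)$, so
$C_i\cap p_\zeta\cap\bigcap_{\xi\in F}p_\xi$ is finite. Thus
$\bigcap_{\xi\in B}p_\xi$ is thin, and \eqref{cols} applies.
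\end{proof}

\subsection{The Main Theorem and Its Corollary}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $f$ witness that $\G$ is not a P-point. Then $f\in\V$, and some
$X\in\G$ forces that $f$ is neither constant nor finite-to-one on any
member of the generic ultrafilter. Each positive subset of $X$ forces
its own membership in that ultrafilter, so $f$ is neither constant nor
finite-to-one on it. Hence the columns $C_i=X\cap f^{-1}\{i\}$ satisfy
\eqref{cols}.

Define $\bQ$ in $\V$ from these columns. By Lemmas~\ref{lift} and
\ref{islift}, $\V[\G]$ has a forcing extension $\V[H]$ with the same
reals, where $H\subseteq\bQ$ is generic over $\V$ and $\G_H=\G$. The
union of $H$ is a sequence $\sq{p_\xi:\xi<\omega_1}$, and $p_\xi\in\G$
because $p_\xi\supseteq p_\xi^\circ$. By Lemma~\ref{unb} this sequence
is strongly unbounded. Finally, collapse $\cc$ to $\omega_1$ with
countable conditions. No reals are added, the sequence stays strongly
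unbounded by Lemma~\ref{abs}(2), and its length is now $\cc$.
\end{proof}

We need a standard property of $F_\sigma$ ideals.

\begin{la}\label{fsigma}
Let $\K$ be an $F_\sigma$ ideal. If $a_0\supseteq a_1\supseteq\cdots$
are positive, then some positive $a\subseteq a_0$ has $a-a_k$ finite for
all $k$. Consequently $\K$ is countably closed and $\bP_\K$ adds a
P-point.
\end{la}

\begin{proof}
Write $\K=\bigcup_k\K_k$ with each $\K_k$ compact and closed under
subsets. Since $a_k\notin\K_k$, there is a finite $s_k\subseteq a_k$
outside $\K_k$. Take $a=\bigcup_ks_k$. By density, every countable
subfamily of the generic ultrafilter has a pseudo-intersection in it,
which is equivalent to being a P-point.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{equiv}]
Lemma~\ref{fsigma}, applied below $X$, shows that (1) implies (2).
Fact~\ref{known}(1) shows that (2) implies (3). That (3) implies (4)
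follows from Lemma~\ref{abs}(1) and Fact~\ref{known}(2), and that (4)
implies (2) is Theorem~\ref{main}.

For completeness we recall why (2) implies (1). If a P-point is disjoint
from an analytic ideal, then it is disjoint from an $F_\sigma$ ideal
including that ideal; see \cite{zap}. So let $\K\supseteq\I$ be an
$F_\sigma$ ideal disjoint from $\G$. It is coded by a real, so
$\K\in\V$, and some $X\in\G$ forces it to be disjoint from the generic
ultrafilter. No $\I$-positive subset of $X$ can then lie in $\K$. Thus
$\I\cap\Pset(X)=\K\cap\Pset(X)$.
\end{proof}

\section{Making the Generic Ultrafilter Basically
Generated}\label{sec:basic}

\subsection{Fubini Sums}

\begin{la}\label{closed}
If $\K$ is $F_\sigma$, then $\I=\K\sm_n\J_n$ is countably closed, for
arbitrary ideals $\J_n$.
\end{la}

\begin{proof}
It suffices to consider positive sets $p_0\supseteq p_1\supseteq\cdots$.
Apply Lemma~\ref{fsigma} to the sets $a_k=\{n:p_k(n)\notin\J_n\}$ to get
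$a$. For $n\in a$, let $k(n)$ be the largest $k\le n$ with $n\in a_k$.
Then $p=\bigcup_{n\in a}\{n\}\times p_{k(n)}(n)$ is positive. Since
$k(n)\to\infty$, each $p-p_k$ has only finitely many nonempty sections.
\end{proof}

In particular, iterated sums of $F_\sigma$ ideals are countably closed.
They are also Borel, so Theorem~\ref{main} applies to them.

\begin{la}\label{product}
Let $\K$ be $F_\sigma$, let $(\bQ_n,e_n)$ be a lifting of $\bP_{\J_n}$
for each $n$, and let $\I=\K\sm_n\J_n$. Then the full product
$\bQ=\bP_\K\times\prod_n\bQ_n$, with
\[
e(a,\vec q\,)=\bigcup_{n\in a}\{n\}\times e_n(q_n),
\]
is a lifting of $\bP_\I$. If $H\subseteq\bQ$ is generic, with
coordinates $\U\subseteq\bP_\K$ and $H_n\subseteq\bQ_n$, then
$\G_H=\U\sm_n\G_{H_n}$.
\end{la}

\begin{proof}
The product is countably closed because its factors are. If
$(a',\vec q\,')\le(a,\vec q\,)$, then the $n$th section of
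$e(a',\vec q\,')-e(a,\vec q\,)$ lies in $\J_n$ unless $n\in a'-a$. As
$a'-a\in\K$, this gives (L1).

For (L2), let $A\subseteq_\I e(a,\vec q\,)$ be positive. Then
$A\cap e(a,\vec q\,)$ is positive, which means that
\[
a'=\{n\in a:A(n)\cap e_n(q_n)\notin\J_n\}\notin\K.
\]
For $n\in a'$ choose $q_n'\le q_n$ with $e_n(q_n')\subseteq_{\J_n}A(n)$,
and let $q_n'=q_n$ for the other $n$. Then
$e(a',\vec q\,')\subseteq_\I A$. The proof of (L3) is the same, using
$a'=\{n:A(n)\notin\J_n\}$ and (L3) for the factors.

There are no new reals in $\V[H]$, so the generic filters $\G_H$, $\U$,
and $\G_{H_n}$ are ultrafilters there. The ultrafilter $\U\sm_n\G_{H_n}$
is disjoint from $\I$ and contains $e(q)$ for every $q\in H$. So it
includes $\G_H$, and the two are equal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sums}]
We show by induction on the construction of $\I$ that $\bP_\I$ has a
lifting which forces $\G_H$ to be an iterated sum of P-points. If $\I$
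is $F_\sigma$, take $\bP_\I$ with the identity map and use
Lemma~\ref{fsigma}. The induction step is Lemma~\ref{product}, since a
P-point remains one in any extension with the same reals. Now
Lemma~\ref{lift} provides the required extension of $\V[\G]$. In it $\G$
has a good base by Fact~\ref{known}(1). The assertions about $\V[\G]$
follow from Lemma~\ref{abs}(3).
\end{proof}

\subsection{Nowhere Dense Sections}

The summands $\J_n$ in Lemma~\ref{closed} may have quotients that add
reals, in which case they have no liftings. The sum may have a useful
lifting all the same.

Let $[t]$ be the set of extensions of $t$ in $2^{<\omega}$. A set
$A\subseteq2^{<\omega}$ is \emph{dense above $t$} if it meets $[s]$ for
every $s\in[t]$, and \emph{dense} if it is dense above the empty
sequence. The sets that are dense above no $t$ form the ideal $\nwd$.

\begin{thm}\label{nwd}
Let $\G$ be generic for $\I=\Fin\otimes\nwd$. Then $\G$ has a good base
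in a forcing extension of $\V[\G]$ with the same reals. Hence, in
$\V[\G]$, it has finitary reductions and is not above
$[\omega_1]^{<\omega}$.
\end{thm}

\begin{proof}
Let $\bQ$ consist of the pairs $(\tau,\vec D)$, where $\tau$ maps an
infinite subset of $\omega$ into $2^{<\omega}$ and
$\vec D=\sq{D_n:n\in\omega}$ is a sequence of dense sets. Put
$(\tau',\vec D')\le(\tau,\vec D)$ if $D_n'-D_n$ is finite for every $n$,
and all but finitely many $n\in\dom\tau'$ satisfy $n\in\dom\tau$ and
$\tau'(n)\supseteq\tau(n)$. Diagonalizing in each coordinate shows that
$\bQ$ is countably closed. Define
\[
e(\tau,\vec D)=\bigcup_{n\in\dom\tau}\{n\}\times(D_n\cap[\tau(n)]).
\]
Clause (L1) is immediate. Let $A\subseteq e(\tau,\vec D)$ be positive.
For infinitely many $n$, the section $A(n)$ is dense above some
$\tau'(n)\supseteq\tau(n)$. For these $n$ let
\[
D_n'=(D_n-[\tau'(n)])\cup(A(n)\cap[\tau'(n)]),
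\]
and let $D_n'=D_n$ otherwise. Then $(\tau',\vec D')\le(\tau,\vec D)$ and
$e(\tau',\vec D')\subseteq A$. This proves (L2). It also proves (L3),
since the whole underlying set is a value of $e$. Moreover, as the
inclusion obtained is exact, the sets $e(q)$ for $q\in H$ form a base of
$\G_H$ whenever $H$ is generic.

Fix a generic $H$, and let $\mathcal F_n$ be the filter generated by the
sets $D_n$ occurring in members of $H$. It consists of dense sets. Let
$\BB$ consist of those $c\in\G_H$ whose nonempty sections have the form
\[
c(n)=D\cap[t_c(n)],\qquad D\in\mathcal F_n.
\]
The node $t_c(n)$ is determined by $c(n)$. The family $\BB$ is closed
under finite intersections and contains $e(q)$ for all $q\in H$, so it
is a base. By Lemmas~\ref{lift} and \ref{abs}(3), it remains to show
that it basically generates $\G_H$.

Let $b_k\to b$ in $\BB$. This sequence lies in $\V$. Countably many
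members of $H$ have a lower bound in $H$, so there is $q_0\in H$ such
that every $q=(\tau,\vec D)\le q_0$ has the following properties for
each $c\in\{b,b_0,b_1,\dots\}$:
\begin{itemize}
\item $e(q)\subseteq_\I c$;
\item if $c(n)\ne\emptyset$, then $(D_n\cap[t_c(n)])-c(n)$ is finite.
\end{itemize}
Fix such a $q$. By (L2) and genericity, it suffices to find a positive
$r\subseteq e(q)$ that is included in infinitely many $b_k$.

Say that $c$ \emph{covers} $n\in\dom\tau$ if $c(n)\ne\emptyset$ and
$t_c(n)\subseteq\tau(n)$. Then $c(n)$ contains all but finitely many
points of $D_n\cap[\tau(n)]$. Each $c$ under consideration covers all
but finitely many $n\in\dom\tau$, because $e(q)\subseteq_\I c$ makes
$c(n)$ dense above $\tau(n)$ for all but finitely many of them. Also, if
$b$ covers $n$, then so does $b_k$ for all large $k$. Indeed, $b(n)$
contains an extension of each immediate successor of $t_b(n)$, and once
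$b_k(n)$ contains these two nodes, $t_{b_k}(n)\subseteq t_b(n)$.

We choose increasing sequences $\sq{n_j}$ and $\sq{k_j}$ and finite sets
$\emptyset=r_0\subseteq r_1\subseteq\cdots$. At the start of stage $j$,
the sets $b$ and $b_{k_l}$, for $l<j$, include $r_j$ and cover
$n_0,\dots,n_{j-1}$. Choose a larger $n_j$ that they all cover. Then
enlarge $r_j$ to a finite set
\[
r_{j+1}\subseteq e(q)\cap b\cap\bigcap_{l<j}b_{k_l}
\]
such that, for each $l\le j$, every $s\in[\tau(n_l)]$ of length at most
$j$ has an extension in $r_{j+1}(n_l)$. Finally choose $k_j$ so large
that $b_{k_j}$ includes $r_{j+1}$ and covers $n_0,\dots,n_j$. The set
$r=\bigcup_jr_j$ is included in $e(q)$ and in every $b_{k_j}$. It is
positive because $r(n_l)$ is dense above $\tau(n_l)$ for every $l$.
\end{proof}

\section{Generic Ultrafilters That Are Already Tukey
Top}\label{sec:already}

Theorem~\ref{nwd} fails if category is replaced by measure. Let $\Z$ be
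the Borel ideal on $S=\bigcup_k\{k\}\times\Pset(2^k)$ consisting of the
sets $A$ with $|A(k)|/2^{2^k}\to0$. By Lemma~\ref{closed},
$\Fin\otimes\Z$ is countably closed. The next argument uses an
independent family in the manner of Isbell \cite{isbell}. That avoiding
sets of density zero makes an ultrafilter Tukey top was observed by
Guzm\'an; see \cite{cz}.

\begin{prop}
Every ultrafilter disjoint from $\Fin\otimes\Z$ is Tukey top. In
particular, so is the generic ultrafilter for this ideal.
\end{prop}

\begin{proof}
For $x\in2^\omega$, let
$A_x^1=\{\sq{k,C}\in S:x\mathord{\upharpoonright}k\in C\}$ and
$A_x^0=S-A_x^1$. If $x_1,\dots,x_l$ are distinct and $\varepsilon<2$,
then for all large $k$ the $k$th section of
$\bigcap_jA_{x_j}^\varepsilon$ has relative size $2^{-l}$. So any
infinitely many of the sets $A_x^\varepsilon$ have intersection in $\Z$.
For one value of $\varepsilon$, the given ultrafilter contains
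$\omega\times A_x^\varepsilon$ for $\cc$ many $x$, and these sets form a
strongly unbounded sequence.
\end{proof}

In general, whether $\V[\G]$ itself contains a strongly unbounded
$\omega_1$-sequence can be read off in the ground model.

\begin{prop}
Let $\I$ be any countably closed ideal and let $\G$ be $\bP_\I$-generic.
Then $[\omega_1]^{<\omega}\le_T\G$ in $\V[\G]$ if and only if there are
$X\in\G$ and a sequence $\sq{\DD_\alpha:\alpha<\omega_1}\in\V$ of
subsets of $\I^+$ such that
\begin{enumerate}
\item every positive subset of $X$ includes a member of each
$\DD_\alpha$, and
\item each positive set is included in a member of $\DD_\alpha$ for only
finitely many $\alpha$.
\end{enumerate}
\end{prop}

\begin{proof}
Given such a sequence, use (1) to choose $p_\alpha\in\G\cap\DD_\alpha$.
By (2), $\sq{p_\alpha:\alpha<\omega_1}$ is strongly unbounded.

Conversely, let $X\in\G$ force that $\sq{\dot p_\alpha:\alpha<\omega_1}$
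is strongly unbounded in the generic ultrafilter. Let $\DD_\alpha$
consist of the positive $p\subseteq X$ that force
$p\subseteq\dot p_\alpha$. If $Y\subseteq X$ is positive and forces
$\dot p_\alpha=A$, then $Y\cap A\in\DD_\alpha$. This gives (1). A
positive set violating (2) would force that it belongs to the generic
ultrafilter and is included in infinitely many $\dot p_\alpha$, which is
impossible.
\end{proof}

\section{Partition Relations Do Not Bound the Tukey
Type}\label{sec:partition}

Under the continuum hypothesis the construction of Section~\ref{sec:top}
can be carried out without forcing.

\begin{prop}\label{ch}
Assume the continuum hypothesis, and let $\I$, $X$, and the columns be
as in Subsection~\ref{forcing}. For any $\omega_1$ dense subsets of
$\bP_\I$, there is a Tukey top ultrafilter $\W\subseteq\I^+$ that meets
all of them and in which every countable subfamily has a
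$\subseteq_\I$-lower bound.
\end{prop}

\begin{proof}
Add to the given list, for each set $A$, the dense family of positive
sets that are included in $A$ or disjoint from it. Enumerate the result
as $\sq{\DD_\alpha:\alpha<\omega_1}$. Starting from $p_0=X$, use
Lemmas~\ref{succ} and \ref{limit} to build $\sq{p_\xi:\xi<\omega_1}$ so
that each $\sq{p_\xi:\xi\le\alpha}$ is a condition and $p_{\alpha+1}$ is
included in a member of $\DD_\alpha$. The sequence is
$\subseteq_\I$-decreasing. Let $\W$ consist of the sets $A$ with
$p_\xi\subseteq_\I A$ for some $\xi$. It is an ultrafilter meeting every
$\DD_\alpha$, each countable subfamily is bounded modulo $\I$ by some
$p_\xi$, and it is Tukey top by Lemma~\ref{unb}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ramsey}]
Take $\I=\Fin\otimes\Fin$, $X=\omega^2$, and $C_i=\{i\}\times\omega$.
Let $\pi_1$ be the first projection. For each choice of the parameter,
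the positive sets $Y$ described in each item below are dense.
\begin{enumerate}
\item[(i)] Given a finite coloring of $[\omega^2]^n$: at most $T(n)$
colors occur on $[Y]^n$.
\item[(ii)] Given $f:\omega^2\to\omega$: on $Y$, the function $f$ is
constant, or one-to-one, or of the form $g\circ\pi_1$ with $g$
one-to-one on $\pi_1[Y]$.
\item[(iii)] Given sets $A_{i,k}\subseteq\omega$ for $i,k\in\omega$: for
all $i$ and $k$, one of $Y(i)\cap A_{i,k}$ and $Y(i)-A_{i,k}$ is finite.
\end{enumerate}
For (i) and (ii) this is proved in \cite[Sections~2 and~3]{bdr}. For
(iii), shrink each infinite section separately by diagonalization. There
are $\cc=\omega_1$ parameters, so Proposition~\ref{ch} gives a Tukey top
ultrafilter $\W\subseteq\I^+$ meeting all of these dense sets.

Part (1) of the theorem is (i). No function of the form $g\circ\pi_1$ is
finite-to-one on a positive set. So (ii), applied to a finite-to-one
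$f$, shows that $\W$ is a Q-point, and applied to $f=g\circ\pi_1$ it
shows that the non-principal ultrafilter $\U=\pi_1(\W)$ is selective. It
also shows that every image $f(\W)$ is principal, isomorphic to $\W$, or
isomorphic to $\U$. Since $\W$ is not a P-point, it is not isomorphic to
$\U$. This proves (3).

Suppose, toward a contradiction, that $\W$ is in the closure of a
countable set $\mathcal X$ of other non-principal ultrafilters. Every
member of $\I$ is covered by a thin set and finitely many columns. So
$\mathcal X$ is the union of three parts: the ultrafilters disjoint from
$\I$, those containing a thin set but no column, and those containing a
column. One of the parts has $\W$ in its closure.

It is not the first part. For each of its members choose a set in $\W$
that the member does not contain. A $\subseteq_\I$-lower bound in $\W$
for these sets belongs to no member of the part. Nor is it the second
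part. List thin sets $B_0,B_1,\dots$ so that each member of that part
contains one of them. Then $\bigcup_n(B_n-\bigcup_{i<n}C_i)$ is thin and
belongs to every member of the part, while its complement is in $\W$.

We may therefore assume that each member of $\mathcal X$ contains a
column. For each $i$, choose countably many subsets of $C_i$ separating
the members of $\mathcal X$ that contain $C_i$. By (iii), some $Y\in\W$
belongs to at most one such member for each $i$. Let $a$ be the set of
$i$ for which there is one, and let $\VV_i$ be that member, viewed as an
ultrafilter on $\omega$. If $A\in\W$ and $u\in\U$, then
$A\cap Y\cap\pi_1^{-1}[u]$ belongs to some member of $\mathcal X$. Hence
$\{i\in a:A(i)\in\VV_i\}$ meets every $u\in\U$, and so belongs to $\U$.
It follows that $a\in\U$ and $\W=\U\sm_i\VV_i$, where we put $\VV_i=\U$
for $i\notin a$.

For each $i$ such that $\VV_i$ is not a P-point, choose sets
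$A_{i,k}\in\VV_i$ having no pseudo-intersection in $\VV_i$. For the
other $i$ let $A_{i,k}=\omega$. Take $Y'\in\W$ as in (iii). Whenever
$Y'(i)\in\VV_i$, the set $Y'(i)$ is a pseudo-intersection of the
$A_{i,k}$, so $\VV_i$ is a P-point. This happens for $\U$-almost all
$i$, and replacing the remaining $\VV_i$ by $\U$ does not change the
sum. Thus $\W$ is a sum of P-points indexed by a P-point. By
Fact~\ref{known} it is not Tukey top, a contradiction. So $\W$ is a weak
P-point.
\end{proof}

\begin{rmk}
If there is a measurable cardinal, then $L(\mathbb R)$ contains only
$\cc$ sets of reals. Under the continuum hypothesis we may then include
all dense sets from $L(\mathbb R)$ in Proposition~\ref{ch}, so the
ultrafilter of Theorem~\ref{ramsey} can be taken generic over
$L(\mathbb R)$ for $\Fin\otimes\Fin$. Thus the Tukey theorems of
\cite{bdr} and \cite{dob} do not follow from genericity over
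$L(\mathbb R)$, the kind of genericity described by complete
combinatorics (see \cite{blass}).
\end{rmk}

\begin{thebibliography}{99}

\bibitem{bd} T.~Benhamou and N.~Dobrinen, \emph{On the Tukey types of
Fubini products}, arXiv:2311.15492.

\bibitem{bw} T.~Benhamou and F.~Wu, \emph{Diamond principles and
Tukey-top ultrafilters on a countable set}, preprint, 2024.

\bibitem{blass} A.~Blass, \emph{Partitions and conservativity},
arXiv:1510.04867.

\bibitem{bdr} A.~Blass, N.~Dobrinen, and D.~Raghavan, \emph{The next
best thing to a P-point}, J. Symb. Log. \textbf{80} (2015), 866--900;
arXiv:1308.3790.

\bibitem{cz} J.~Cancino-Manr\'iquez and J.~Zapletal, \emph{On the Isbell
problem}, arXiv:2410.08699.

\bibitem{dob} N.~Dobrinen, \emph{High dimensional Ellentuck spaces and
initial chains in the Tukey structure of non-p-points}, J. Symb. Log.
\textbf{81} (2016), 237--263.

\bibitem{dense} N.~Dobrinen, \emph{Topological Ramsey spaces dense in
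forcings}, arXiv:1702.02668.

\bibitem{dt} N.~Dobrinen and S.~Todorcevic, \emph{Tukey types of
ultrafilters}, Illinois J. Math. \textbf{55} (2011), 907--951.

\bibitem{hv} M.~Hru\v s\'ak and J.~Verner, \emph{Adding ultrafilters by
definable quotients}, Rend. Circ. Mat. Palermo \textbf{60} (2011),
445--454.

\bibitem{isbell} J.~Isbell, \emph{The category of cofinal types. II},
Trans. Amer. Math. Soc. \textbf{116} (1965), 394--416.

\bibitem{kunen} K.~Kunen, \emph{Weak P-points in $\mathbb N^*$},
Topology, Vol.~II (Budapest, 1978), Colloq. Math. Soc. J\'anos Bolyai
\textbf{23}, North-Holland, 1980, 741--749.

\bibitem{rt} D.~Raghavan and S.~Todorcevic, \emph{Cofinal types of
ultrafilters}, Ann. Pure Appl. Logic \textbf{163} (2012), 185--199.

\bibitem{sz} A.~Szyma\'nski and H.~X.~Zhou, \emph{The behaviour of
$\omega^{2*}$ under some consequences of Martin's axiom}, General
Topology and Its Relations to Modern Analysis and Algebra V (Prague,
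1981), Heldermann, 1983, 577--584.

\bibitem{tal} M.~Talagrand, \emph{Compacts de fonctions mesurables et
filtres non mesurables}, Studia Math. \textbf{67} (1980), 13--43.

\bibitem{zap} J.~Zapletal, \emph{Preserving P-points in definable
forcing}, Fund. Math. \textbf{204} (2009), 145--154.

\end{thebibliography}

\end{document}
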